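# Heat increments and the generalized parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Bailleul and Bernicot on the generalized parabolic Anderson model over a doubling space with Gaussian and Lipschitz heat kernel bounds: local well-posedness, global well-posedness in the linear case, and renormalization. We call a function controlled when its heat increments are proportional to those of the linear solution, up to a smaller error. The product with the noise then comes from one identity for symmetric Markov kernels, and composition comes from Taylor's formula. The resulting solutions are exactly the paracontrolled ones.

## 1. Introduction

### 1.1. Earlier work

Consider the equation
$$\partial_tu+Lu=F(u)\,\zeta,\qquad u(0)=u_0 .$$
For two-dimensional white noise, $\zeta$ has regularity $\alpha-2$ and $u$ is expected to have regularity $\alpha$, with $\alpha<1$. The right-hand side therefore has no classical meaning. On the torus the equation was solved by Hairer [H14] and by Gubinelli, Imkeller and Perkowski [GIP15].

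Bailleul and Bernicot [BB16] solved it on possibly unbounded doubling spaces by building paracontrolled calculus from the semigroup $P_t=e^{-tL}$. Their proof uses bounds on the carré du champ, paraproduct and resonant estimates, a trilinear commutator estimate, paralinearization, composition of paraproducts, and commutation of a paraproduct with the heat operator.

The closest later work is that of Yang [Y]. It follows the same scheme on compact spaces with sub-Gaussian bounds and Hölder kernels, a setting we do not treat. The constructions of [DDD19, HS23] use a smooth structure, and the elementary argument of Hairer and Labbé [HL15] treats the linear equation on the plane. On Euclidean space, Otto and Weber [OW19] and Hoshino [Ho23] use semigroups to give short proofs of reconstruction for local expansions. For our equation such expansions must go beyond order one. They then involve linear polynomials, which a metric space does not provide.

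### 1.2. Control by heat increments

Put $Q_h=hLP_h$, $\delta_s=1-P_s$ and $Z_t=\int_0^tP_r\zeta\,dr$. The proof has three steps.

1. We ask that $Q_hf=f'\,Q_hZ+O(h^{\gamma/2})$, for some $\gamma>2-\alpha$. Taylor's formula shows that nonlinear functions preserve this condition.
2. We show that the only singular part of $f\zeta$ is the dyadic sum $\sum_s\delta_sf\cdot P_s\zeta$. The condition in step 1 reduces it at once to $f'\sum_s\delta_sZ\cdot P_s\zeta$, which is prescribed as data.
3. We check the condition in step 1 on Duhamel's formula and apply the contraction principle.

The one new estimate is Lemma 3.1. It moves an increment onto the heat kernel, and this takes the place of the linear term in a local expansion. None of the paracontrolled tools listed above enters the fixed point argument. Paraproducts appear only in order to match the notion of solution and the counterterm of [BB16].

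Several ideas are borrowed. Controlled objects are due to Gubinelli [G04]. That a paraproduct acts on each frequency block like a multiplication underlies the commutator lemma of [GIP15]; see also [MP18]. Telescoping semigroup commutators over dyadic scales comes from [OW19]. Combining chaos estimates with a Besov embedding is standard, as in [GIP15, BB16].

### 1.3. Results

Throughout, we fix
$$\tfrac23<\alpha<1,\qquad 2-2\alpha<\beta<\alpha,\qquad \gamma=\alpha+\beta,\qquad \kappa=\tfrac{\alpha-\beta}2 .$$
Our $\beta$ is the $\alpha'$ of [BB16]. The hypotheses and the spaces $\mathcal C^\sigma$, $\mathcal E^a_I$ are defined in Section 2. The resonant product $\Pi$ and paracontrolled solutions are recalled in Section 4.3.

Let $\mathcal N_T$ be the space of measurable families of distributions $(\theta_t)$ with
$$|\theta|_T:=\sup\big\{h^{1-\alpha}\|P_h\theta_t\|_\infty:\ 0<t\le T,\ 0<h\le t\wedge1\big\}<\infty .$$
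It contains the space $C_T\mathcal C^{2\alpha-2}$ used in [BB16]. It also contains the functions with $\|\theta_t\|_\infty\lesssim(t\wedge1)^{\alpha-1}$. A *rough distribution* is a pair $\widehat\zeta=(\zeta,\zeta^{(2)})$ with $\zeta\in\mathcal C^{\alpha-2}$ and $\zeta^{(2)}\in\mathcal N_T$ for all $T$. Data given on a finite time interval are extended by zero.

**Theorem 1.1.** *Assume (VD), (UE) and (Lip). Let $u_0\in\mathcal C^{2\alpha}$ and let $\widehat\zeta$ be a rough distribution.*

1. *If $F\in C^3_b$, there is a maximal time $T^*\in(0,\infty]$ such that, for every $T<T^*$, the equation*
$$\partial_tu+Lu=\big(F(u),F'(u)u'\big)\cdot\widehat\zeta,\qquad u(0)=u_0, \tag{1.1}$$
*has a unique paracontrolled solution on $[0,T]$ with $u'=F(u)$. The map $(u_0,\widehat\zeta)\mapsto u\in\mathcal E^\alpha_{[0,T]}$ is defined and Lipschitz near the given data.*
2. *If $F(u)=u$, the same holds with $T^*=\infty$.*

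Now let $\omega\geq0$ belong to $L^q\cap L^\infty$ for some $1\le q<\infty$. Let $\xi$ be the centred Gaussian noise with $\mathbb E\,\xi(\varphi)^2=\int\varphi^2\omega\,d\mu$. For $0<\varepsilon\le1$, set
$$\xi^\varepsilon=P_\varepsilon\xi,\qquad Z^\varepsilon_t=\int_0^tP_r\xi^\varepsilon\,dr,\qquad C^\varepsilon=\int_0^\ell\mathbb E\,\Pi(P_r\xi^\varepsilon,\xi^\varepsilon)\,dr .$$
Here $\ell\in[1,\infty)$ is arbitrary, and $\ell=\infty$ is allowed under condition (5.7).

**Theorem 1.2.** *Assume also that $V(x,r)\gtrsim r^\nu$ for $r\le1$, where $2\le\nu<\frac83$, and that $\alpha<2-\frac\nu2$. Let $u_0$ and $F$ be as in either part of Theorem 1.1.*

1. *As $\varepsilon\to0$, the pair $\big(\xi^\varepsilon,\Pi(Z^\varepsilon,\xi^\varepsilon)-C^\varepsilon\big)$ converges in probability, in $\mathcal C^{\alpha-2}\times\mathcal N_T$ for every $T$, to a rough distribution $\widehat\xi$.*
2. *Let $u$ solve (1.1) with data $\widehat\xi$, and let $u^\varepsilon$ be the locally bounded mild solution of*
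$$\partial_tu^\varepsilon+Lu^\varepsilon=F(u^\varepsilon)\xi^\varepsilon-C^\varepsilon F'(u^\varepsilon)F(u^\varepsilon),\qquad u^\varepsilon(0)=u_0 . \tag{1.2}$$
*For every $T$, $u^\varepsilon\to u$ in $\mathcal E^\alpha_{[0,T]}$, in probability on the event $\{T<T^*\}$.*

These are Theorems 1.1 and 1.2 of [BB16], where the application is to $\nu=2$. Two points in the second statement had to be made precise.

- At $t=0$ the second component of the pair equals $-C^\varepsilon$, which diverges already for white noise on the two-dimensional torus. Convergence in $C_T\mathcal C^{2\alpha-2}$ is therefore impossible. Convergence in $\mathcal N_T$ implies convergence in $\mathcal C^{2\alpha-2}$, uniformly on compact subsets of $(0,T]$.
- The counterterm is written $\mathbb E\,\Pi(L^{-1}\xi^\varepsilon,\xi^\varepsilon)$ in [BB16], which means $\ell=\infty$. Small-time heat kernel bounds do not define $L^{-1}$, so in general we cut the integral. Condition (5.7) covers the uncut integral on closed connected manifolds, and on $\mathbb R^2$ with $\omega\in L^2\cap L^\infty$.

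Section 2 describes the setting and Section 3 proves the product estimate. Section 4 treats controlled functions, and Section 5 proves the theorems. No estimate from [BB16] is used.

**Notation.** We write $\mathbb D=\{\frac12,\frac14,\dots\}$, $[K,f]g=K(fg)-fKg$, and $[f]_a=\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^a$. The parameter $h$ ranges over $(0,1]$.

## 2. The heat semigroup and its Hölder spaces

### 2.1. Kernel bounds

Let $(M,d,\mu)$ be a locally compact separable metric space with a Radon measure of full support. The volumes of balls satisfy
$$V(x,2r)\lesssim V(x,r). \tag{VD}$$
Let $L\ge0$ be self-adjoint on $L^2(\mu)$. We assume that $P_t=e^{-tL}$ has a symmetric nonnegative kernel $p_t$ and that $P_t1=1$. With $G_t(x,y)=V(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}$, we assume for $t\le1$ and $k\ge0$ that
$$|t^k\partial_t^kp_t(x,y)|\lesssim_k G_t(x,y), \tag{UE}$$
$$|p_t(x,y)-p_t(x,z)|\lesssim \tfrac{d(y,z)}{\sqrt t}\,G_t(x,y)\qquad\text{if } d(y,z)\le\sqrt t. \tag{Lip}$$
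By (VD), exchanging the arguments of $G_t$, or normalizing it symmetrically as in [BB16], only changes constants. Together the two bounds give, for all $x,y,z$,
$$|p_t(x,y)-p_t(x,z)|\lesssim \tfrac{d(y,z)}{\sqrt t}\big(G_t(x,y)+G_t(x,z)\big). \tag{2.1}$$

Say that an operator $K$ has *scale $t$* if its kernel satisfies
$$\sup_x\int|K(x,y)|\big(1+d(x,y)^2/t\big)\,d\mu(y)\lesssim1 .$$
Summing over annuli shows that $G_t$ has scale $t$. A product of two operators of scale at most $t$ has scale $t$. Hence $(tL)^kP_t$ has scale $t$ for all $t\le2$, and it annihilates constants if $k\ge1$. For $K$ of scale $t$ and $0<a<1$, we have
$$\|[K,f]g\|_\infty\lesssim t^{a/2}[f]_a\|g\|_\infty . \tag{2.2}$$
Finally,
$$\delta_s=\int_0^sQ_r\frac{dr}r,\qquad \delta_sP_h=\int_h^{h+s}Q_r\frac{dr}r . \tag{2.3}$$
So for $s\le h$, the operator $\delta_sP_h$ is $s/h$ times an operator of scale $h$.

### 2.2. Hölder spaces

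For $\sigma<2$, the space $\mathcal C^\sigma$ of [BB16] has norm $\|f\|_\sigma=\|P_1f\|_\infty+\sup_hh^{-\sigma/2}\|Q_hf\|_\infty$.

**Lemma 2.1.** *If $\sigma<0$, then $\|f\|_\sigma\simeq\sup_hh^{-\sigma/2}\|P_hf\|_\infty$. If $0<\sigma<1$, then $\|f\|_\sigma\simeq\|f\|_\infty+[f]_\sigma$.*

*Proof.* The first claim follows from $P_h=P_1+\int_h^1Q_t\frac{dt}t$ and $Q_t=2Q_{t/2}P_{t/2}$.

For the second, (2.2) with $g=1$ gives $\|Q_hf\|_\infty\lesssim h^{\sigma/2}[f]_\sigma$. Conversely, $f=P_1f+\int_0^1Q_tf\frac{dt}t$ is bounded. By (2.1),
$$|P_tg(y)-P_tg(z)|\lesssim\big(1\wedge d(y,z)t^{-1/2}\big)\|g\|_\infty .$$
Apply this to $P_1f$ and to $Q_tf=2P_{t/2}Q_{t/2}f$, and integrate in $t$. ∎

For $-2<\sigma<0$, we identify $g\in\mathcal C^\sigma$ with the family $g_h=P_hg$. Any family with $P_sg_h=g_{h+s}$ and $\|g_h\|_\infty\lesssim h^{\sigma/2}$ arises in this way. Indeed, for a test function $\varphi$, the numbers $\langle g_s-g_{2s},\varphi\rangle=O(s^{1+\sigma/2}\|L\varphi\|_{L^1})$ are summable over $\mathbb D$.

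A limit of distributions with no norm specified means uniform convergence after applying each $P_h$. By (2.3), $\|P_h\delta_\varepsilon g\|_\infty\lesssim(1\wedge\varepsilon/h)h^{\sigma/2}\|g\|_\sigma$. Thus $P_\varepsilon g\to g$ in $\mathcal C^{\sigma'}$ for every $\sigma'<\sigma$.

For a compact interval $I$ and $0<a<1$, the space $\mathcal E^a_I$ has norm
$$\|f\|_{a,I}=\sup_{t\in I}\|f_t\|_a+\sup_{t\neq t'}\frac{\|f_t-f_{t'}\|_\infty}{|t-t'|^{a/2}} .$$
If $\zeta\in\mathcal C^{\alpha-2}$, then $Z_{t+s}=P_sZ_t+Z_s$ and $Q_hZ_t=h(P_h-P_{t+h})\zeta$. Consequently
$$\|Q_hZ_t\|_\infty\lesssim h^{\alpha/2}\|\zeta\|_{\alpha-2},\qquad \|Z_{t+h}-Z_t\|_\infty\lesssim h^{\alpha/2}\|\zeta\|_{\alpha-2}, \tag{2.4}$$
uniformly in $t\ge0$.

## 3. The product estimate

**Lemma 3.1.** *Let $0<a<1$, $f\in\mathcal C^a$, $g\in L^\infty$ and $0<s\le h$. Then*
$$\big\|P_h(f\,\delta_sg-g\,\delta_sf)-f\,P_h\delta_sg\big\|_\infty\lesssim h^{a/2}(s/h)^{\frac{1+a}2}[f]_a\|g\|_\infty .$$

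*Proof.* Fix $x$ and put $\varphi=p_h(x,\cdot)$. Adding a constant to $f$ does not change the expression, so assume $f(x)=0$. By symmetry of $P_s$, its value at $x$ is $\int g\,\big(\delta_s(\varphi f)-\varphi\,\delta_sf\big)d\mu$. Now
$$\big(\delta_s(\varphi f)-\varphi\,\delta_sf\big)(y)=f(y)\,\delta_s\varphi(y)-\int p_s(y,z)\big(\varphi(y)-\varphi(z)\big)\big(f(y)-f(z)\big)\,d\mu(z).$$
Since $\delta_s\varphi$ is the kernel of $\delta_sP_h$ at $x$, the first term has $L^1$ norm $\lesssim(s/h)h^{a/2}[f]_a$. By (2.1) and symmetry, the second has $L^1$ norm
$$\lesssim h^{-1/2}[f]_a\iint G_h(x,y)\,p_s(y,z)\,d(y,z)^{1+a}\,d\mu(z)\,d\mu(y)\lesssim h^{-1/2}s^{\frac{1+a}2}[f]_a .$$
Both bounds are at most the one claimed. ∎

For $\varepsilon\in\mathbb D\cup\{1\}$, define
$$f\circ_\varepsilon g=\sum_{s\in\mathbb D,\ s\ge\varepsilon}\delta_sf\cdot P_sg,\qquad B_\varepsilon(f,g)=f\,P_\varepsilon g-f\circ_\varepsilon g .$$

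**Proposition 3.2.** *Let $0<a<1$, $0<\sigma<1+a$, $f\in\mathcal C^a$ and $g\in\mathcal C^{-\sigma}$. Then $B(f,g)=\lim_{\varepsilon\to0}B_\varepsilon(f,g)$ exists.*

1. *If $\sigma>a$, then*
$$\|P_hB(f,g)-fP_hg\|_\infty\lesssim h^{\frac{a-\sigma}2}[f]_a\|g\|_{-\sigma}.$$
2. *If $\sigma<a$, then $f\circ g=\lim f\circ_\varepsilon g$ exists uniformly. The product $fg:=\lim fP_\varepsilon g=B(f,g)+f\circ g$ satisfies*
$$\|P_h(fg)\|_\infty\lesssim h^{-\sigma/2}\|f\|_a\,\sup_{s\le h}s^{\sigma/2}\|P_sg\|_\infty .$$
*For bounded $g$ it is the pointwise product.*

*Proof.* Let $N=[f]_a\sup_{s\le h}s^{\sigma/2}\|P_sg\|_\infty$, and let $k$ be the power of two in $(h/2,h]$. We have $B_s-B_{2s}=f\,\delta_sP_sg-P_sg\;\delta_sf$. Hence, for $\varepsilon<k$,
$$P_hB_\varepsilon-fP_hP_\varepsilon g+P_h(f\circ_kg)=[P_h,f]P_kg+\sum_{\varepsilon\le s<k}\big\{P_h(B_s-B_{2s})-fP_h\delta_sP_sg\big\}.$$
The commutator is $O(Nh^{(a-\sigma)/2})$ by (2.2). By Lemma 3.1 applied to $P_sg$, the term of index $s$ is $O\big(Nh^{(a-\sigma)/2}(s/h)^{(1+a-\sigma)/2}\big)$. This is summable, so the limit exists and
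$$\|P_hB(f,g)-fP_hg+P_h(f\circ_kg)\|_\infty\lesssim Nh^{\frac{a-\sigma}2}.$$

Next, $\|\delta_sf\cdot P_sg\|_\infty\lesssim s^{a/2}[f]_a\|P_sg\|_\infty$. If $\sigma>a$, summing over $s\ge k$ proves (1). If $\sigma<a$, summing over $s<k$ gives $\|f\circ g-f\circ_kg\|_\infty\lesssim Nh^{(a-\sigma)/2}$, which proves the bound in (2). For bounded $g$, strong continuity of the semigroup on $L^1$ gives $P_h(fP_\varepsilon g)\to P_h(fg)$ pointwise, with $fg$ the ordinary product. ∎

## 4. Controlled functions

Fix $\zeta\in\mathcal C^{\alpha-2}$. A pair $U=(f,f')\in\mathcal C^\alpha\times\mathcal C^\beta$ is *controlled at time $t$* if its remainder
$$R_h=Q_hf-f'\,Q_hZ_t$$
satisfies $[R]:=\sup_hh^{-\gamma/2}\|R_h\|_\infty<\infty$. We then put $\|U\|_{(t)}=\|f\|_\alpha+\|f'\|_\beta+[R]$. Time-dependent controlled pairs on $I$ form a Banach space $\mathcal D_I$, with norm
$$\|U\|_I=\|f\|_{\alpha,I}+\|f'\|_{\beta,I}+\sup_{t\in I}[R(t)] .$$
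If $\bar U$ is controlled with respect to another distribution $\bar\zeta$, then $\|U-\bar U\|$ denotes the same expression evaluated on $(f-\bar f,f'-\bar f',R-\bar R)$. Lipschitz continuity always refers to this distance.

### 4.1. Product and composition

Let $I\subset[0,T]$ and $\theta\in\mathcal N_T$. For $U\in\mathcal D_I$ and $t>0$, define
$$(U\diamond\theta)_t=B(f_t,\zeta)+\sum_{s\in\mathbb D}\big(\delta_sf_t-f'_t\,\delta_sZ_t\big)P_s\zeta+f'_t\,\theta_t . \tag{4.1}$$
When $\zeta$ is bounded, this reads
$$U\diamond\theta=f\zeta+f'\,(\theta-Z\circ\zeta). \tag{4.2}$$
To any $f$ and any family of distributions $g$ on $I$, associate
$$E_h(t)=P_hg_t-f_tP_h\zeta,\qquad |E|_I=\sup_{t\in I,\ t>0}\ \sup_h\,(h\wedge t)^{1-\alpha}\|E_h(t)\|_\infty .$$

**Proposition 4.1.** *The product $g=U\diamond\theta$ is well defined, and*
$$|E|_I\lesssim\|U\|_I\big(\|\zeta\|_{\alpha-2}+|\theta|_T\big).$$
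*Moreover $E$ is a Lipschitz function of $(U,\zeta,\theta)$ on bounded sets.*

*Proof.* Proposition 3.2(1), with $a=\alpha$ and $\sigma=2-\alpha$, bounds $P_hB(f,\zeta)-fP_h\zeta$ by $h^{\alpha-1}\|f\|_\alpha\|\zeta\|_{\alpha-2}$.

By (2.3), $\delta_sf-f'\delta_sZ=\int_0^sR_h\frac{dh}h=O(s^{\gamma/2}[R])$. The series in (4.1) therefore converges uniformly, because $\gamma+\alpha>2$.

Proposition 3.2(2), with $a=\beta$ and $\sigma=2-2\alpha$, bounds $P_h(f'_t\theta_t)$ by $h^{\alpha-1}\|f'_t\|_\beta|\theta|_T$ when $h\le t$. The case $h>t$ follows because $P_{h-t}$ is a contraction.

These three contributions to $E$ are bilinear in $(f,\zeta)$, $(R,\zeta)$ and $(f',\theta)$ respectively. This gives the Lipschitz bound. ∎

**Proposition 4.2.** *If $F\in C^3_b$, then $(u,u')\mapsto(F(u),F'(u)u')$ maps $\mathcal D_I$ to itself. It is bounded and Lipschitz on bounded sets, uniformly for $|I|\le1$, including for pairs controlled by different distributions.*

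*Proof.* The maps $u\mapsto F(u)$ and $u\mapsto F'(u)$ are bounded and Lipschitz on bounded subsets of $\mathcal E^\alpha_I$, and $\mathcal E^\beta_I$ is an algebra. Since $Q_h1=0$, Taylor's formula shows that the new remainder at $x$ is
$$F'(u(x))R_h(x)+\int Q_h(x,y)\big(u(y)-u(x)\big)^2\int_0^1(1-\lambda)F''\big(u(x)+\lambda(u(y)-u(x))\big)\,d\lambda\,d\mu(y).$$
The integral is $O(h^\alpha[u]_\alpha^2)$, and $h^\alpha\le h^{\gamma/2}$. The same formula gives the Lipschitz bound, since $F'$ and $F''$ are bounded and Lipschitz. ∎

### 4.2. The Schauder estimate

**Proposition 4.3.** *Let $I=[t_0,t_0+\tau]$ with $\tau\le1$. Let $f\in\mathcal E^\alpha_I$, let $g$ satisfy $|E|_I<\infty$, and let $W=(w,f_{t_0})$ be controlled at time $t_0$. Put*
$$v_t=P_{t-t_0}w+\int_0^{t-t_0}P_rg_{t-r}\,dr . \tag{4.3}$$
*Then $(v,f)\in\mathcal D_I$ and*
$$\|(v,f)\|_I\lesssim\|W\|_{(t_0)}+\tau^\kappa\big(\|f\|_{\alpha,I}+|E|_I\big), \tag{4.4}$$
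*with a constant that depends on the data only through a bound on $\|\zeta\|_{\alpha-2}$. For two sets of data, (4.4) holds for the differences, with the extra term $\|\bar f\|_{\alpha,I}\|\zeta-\bar\zeta\|_{\alpha-2}$ on the right.*

*Proof.* Shift time so that $t_0=0$. The bound on $E$ and (2.4) remain valid, and now $Z_t=P_tZ_0+\int_0^tP_r\zeta\,dr$. Write $N=\|f\|_{\alpha,I}+|E|_I$, and let $A$ be the right-hand side of (4.4).

**Step 1: the derivative.** Increments of $f-f_0$ over a parabolic distance $\varrho$ are $\lesssim N(\varrho\wedge\sqrt\tau)^\alpha\le N\tau^\kappa\varrho^\beta$. Thus $\|f\|_{\beta,I}\lesssim A$.

**Step 2: the remainder.** We must bound
$$Q_hv_t-f_tQ_hZ_t=\big(Q_hP_tw-f_tQ_hP_tZ_0\big)+\int_0^t\big(Q_hP_rg_{t-r}-f_tQ_hP_r\zeta\big)\,dr .$$
With $m=(h+r)/2$, we have $Q_hP_r=\frac hmQ_mP_m$. The integrand is therefore
$$\frac hm\Big\{Q_mE_m(t-r)+[Q_m,f_{t-r}]P_m\zeta+(f_{t-r}-f_t)\,Q_mP_m\zeta\Big\}.$$
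By (2.2) and $r\le2m$, the braces are $\lesssim N(r\wedge(t-r))^{\alpha-1}$. Also $h/m\lesssim(h/r)^{\gamma/2}$. Since $\alpha-\gamma/2=\kappa>0$, the integral is
$$\lesssim Nh^{\gamma/2}\int_0^tr^{-\gamma/2}\big(r\wedge(t-r)\big)^{\alpha-1}dr\lesssim Nh^{\gamma/2}t^\kappa .$$

For the first term take $m=(h+t)/2$, and let $R^0$ be the remainder of $W$. That term equals
$$\frac hm\Big\{P_mR^0_m+[P_m,f_0]Q_mZ_0+(f_0-f_t)P_mQ_mZ_0\Big\}.$$
By (2.2), (2.4) and $t^{\alpha/2}\lesssim\tau^\kappa m^{\beta/2}$, it is $\lesssim A\,h\,m^{\gamma/2-1}\lesssim Ah^{\gamma/2}$.

**Step 3: the function.** From $P_rg_t=f_tP_r\zeta+E_r(t)$ we get $\|P_rg_t\|_\infty\lesssim A(r\wedge t)^{\alpha/2-1}$. Hence
$$\|v_{t+s}-P_sv_t\|_\infty\lesssim A\int_0^s\big(r\wedge(s-r)\big)^{\alpha/2-1}dr\lesssim As^{\alpha/2}. \tag{4.5}$$
Taking $t=0$ bounds $\|v\|_\infty$. Step 2 and (2.4) give $\|Q_hv_t\|_\infty\lesssim Ah^{\alpha/2}$, so $\|v_t\|_\alpha\lesssim A$. Then $\|\delta_sv_t\|_\infty\lesssim As^{\alpha/2}$, and (4.5) gives the regularity in time.

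Every term estimated above is either linear in $(w,R^0,f,E)$ or a bilinear expression $\mathsf b(f,\zeta)$. For two sets of data, write $\mathsf b(f,\zeta)-\mathsf b(\bar f,\bar\zeta)=\mathsf b(f-\bar f,\zeta)+\mathsf b(\bar f,\zeta-\bar\zeta)$ and apply the same bounds. ∎

### 4.3. Agreement with the paracontrolled formulation

We recall the definitions of [BB16]. Fix an integer $b\ge2$ and put
$$S_t=\sum_{j<b}\frac{(tL)^j}{j!}P_t,\qquad A_t=tLS_t,\qquad A'_t=(tL)^{b-1}P_t .$$
The paraproduct and the low-frequency term are
$$\Pi_gf=\frac1{(b-1)!}\int_0^1\Big\{A_t(A'_tf\cdot S_tg)+A'_t(A_tf\cdot S_tg)\Big\}\frac{dt}t,\qquad \Delta(f,g)=S_1(S_1f\cdot S_1g).$$
Since $t\partial_tS_t^2=-2A_tA'_t/(b-1)!$, we have $\Pi_1f+\Delta(f,1)=f$. For Hölder functions, the resonant term is
$$\Pi(f,g)=fg-\Pi_fg-\Pi_gf-\Delta(f,g).$$

A pair $(f,f')\in\mathcal E^\alpha_{[0,T]}\times\mathcal E^\beta_{[0,T]}$ is *paracontrolled* if $f^\sharp=f-\Pi_{f'}Z$ is bounded in $\mathcal C^\gamma$ and $\frac\beta2$-Hölder in time with values in $L^\infty$. Its product with $\widehat\zeta$ is
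$$\Pi_f\zeta+\Pi_\zeta f+\Delta(f,\zeta)+\Pi(f^\sharp,\zeta)+\big\{\Pi(\Pi_{f'}Z,\zeta)-f'\,\Pi(Z,\zeta)\big\}+f'\zeta^{(2)},$$
extended by continuity from regular $\zeta$ with $Z$ held fixed. The smooth term $\Delta(f,\zeta)$ is omitted from the displayed definition in [BB16], but it is needed to recover the ordinary product on smooth data. Adding up the terms gives
$$(f,f')\cdot\widehat\zeta=\lim_{\varepsilon\to0}\big\{fP_\varepsilon\zeta-f'\,\Pi(Z,P_\varepsilon\zeta)\big\}+f'\zeta^{(2)} . \tag{4.6}$$
We prove below that this limit exists. Equation (1.1) is understood in mild form.

Define
$$D(f,g)=B(f,g)-\Pi_fg-\Pi_gf-\Delta(f,g).$$
For Hölder functions, $\Pi(f,g)=f\circ g+D(f,g)$.

**Lemma 4.4.**

1. *If $0<a<1$ and $-2<\sigma<2-a$, then*
$$\big\|Q_h\big(\Pi_gf+\Delta(f,g)\big)-g\,Q_hf\big\|_\infty\lesssim h^{\frac{\sigma+a}2}[g]_a\|f\|_\sigma .$$
2. *If $\alpha<\sigma<1+\alpha$, then $\|D(f,g)\|_{\alpha-\sigma}\lesssim[f]_\alpha\|g\|_{-\sigma}$.*
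3. *We have $\|\Pi(f,g)\|_\infty\lesssim[f]_\alpha\|g\|_\alpha$.*

*Proof.* Both $A_t$ and $A'_t$ have the form $tL\,\pi(tL)P_t$ with $\pi$ a polynomial. So $\|A_tf\|_\infty\lesssim t^{\sigma/2}\|f\|_\sigma$ and $\|A_tf\|_\infty\lesssim t^{\alpha/2}[f]_\alpha$. Moreover $Q_hA_t$ is $ht(h+t)^{-2}$ times an operator of scale $h+t$. The same facts hold for $A'_t$, and $Q_hS_1$ is $h$ times an operator of scale $1$. For $h=1$, all the bounds below also hold with $P_1$ in place of $Q_1$.

(1) The expression is unchanged when a constant is added to $g$. To evaluate it at $x$, assume $g(x)=0$. Then $|S_tg(y)|\lesssim(t^{a/2}+d(x,y)^a)[g]_a$, and we obtain the bound
$$[g]_a\|f\|_\sigma\Big(h+\int_0^1\frac{ht}{(h+t)^2}\,t^{\sigma/2}(h+t)^{a/2}\frac{dt}t\Big)\lesssim h^{\frac{\sigma+a}2}[g]_a\|f\|_\sigma .$$

(2) We omit the factor $[f]_\alpha\|g\|_{-\sigma}$. Proposition 3.2(1), the identity $Q_h=2Q_{h/2}P_{h/2}$ and (2.2) give
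$$Q_hB(f,g)=fQ_hg+O(h^{(\alpha-\sigma)/2}).$$
By (1), $Q_h(\Pi_fg+\Delta(f,g))$ has the same expansion. Since $\|S_tg\|_\infty\lesssim t^{-\sigma/2}$, we also have
$$\|Q_h\Pi_gf\|_\infty\lesssim\int_0^1\frac{ht}{(h+t)^2}\,t^{\frac{\alpha-\sigma}2}\frac{dt}t\lesssim h^{\frac{\alpha-\sigma}2}.$$

(3) Since $\Pi(1,g)=0$, we may assume that $f$ vanishes at the point of evaluation. There $fg$ vanishes, $\Delta(f,g)$ is $O([f]_\alpha\|g\|_\alpha)$, and the integrands of both paraproducts are $O(t^{\alpha/2}[f]_\alpha\|g\|_\alpha)$. ∎

**Proposition 4.5.** *The paracontrolled pairs are exactly the elements of $\mathcal D_{[0,T]}$, and*
$$(f,f')\cdot\widehat\zeta=(f,f')\diamond\theta,\qquad\text{where}\quad\theta_t=\zeta^{(2)}_t-D(Z_t,\zeta).$$
*The map $(\zeta,\zeta^{(2)})\mapsto(\zeta,\theta)$ and its inverse are locally Lipschitz on $\mathcal C^{\alpha-2}\times\mathcal N_T$.*

*Proof.* Lemma 4.4(1) and $\|Q_h\Delta(Z,f')\|_\infty\lesssim h$ give $Q_hf^\sharp=R_h+O(h^{\gamma/2})$. So the two spatial conditions agree.

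The time regularity of $f^\sharp$ is automatic. Indeed, directly from the definition, $\|\Pi_{f'}X\|_\infty\lesssim\|f'\|_\infty\|X\|_{2\kappa}$. Interpolating the two bounds in (2.4) gives $\|Z_t-Z_{t'}\|_{2\kappa}\lesssim|t-t'|^{\beta/2}$.

With $\zeta^\varepsilon=P_\varepsilon\zeta$, the expression in braces in (4.6) equals
$$B(f,\zeta^\varepsilon)+\sum_{s\in\mathbb D}(\delta_sf-f'\delta_sZ)P_s\zeta^\varepsilon-f'D(Z,\zeta^\varepsilon).$$
Choose $\sigma\in(2-\alpha,\gamma)$. Each term is continuous in $\zeta^\varepsilon\in\mathcal C^{-\sigma}$, by Proposition 3.2, the bound $\delta_sf-f'\delta_sZ=O(s^{\gamma/2})$ and Lemma 4.4(2). Since $\zeta^\varepsilon\to\zeta$ in that space, the limit exists and (4.6) coincides with (4.1). The last assertion follows from Lemma 4.4(2) with $\sigma=2-\alpha$. ∎

## 5. The generalized parabolic Anderson model

### 5.1. Local well-posedness

*Proof of Theorem 1.1(1).* By Proposition 4.5 we may work with $\mathcal D_I$ and $\diamond$. Let $I=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$, and suppose $\|\zeta\|_{\alpha-2}+|\theta|_T\le\Lambda$. Let $W=(w,F(w))$ be controlled at time $t_0$. This holds for $t_0=0$ and $w=u_0$, because $Z_0=0$ and $u_0\in\mathcal C^\gamma$.

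On the closed affine space $\mathcal A=\{(u,u')\in\mathcal D_I:u_{t_0}=w\}$, define
$$\Phi(u,u')=(v,F(u)),$$
where $v$ is given by (4.3) with $g=(F(u),F'(u)u')\diamond\theta$. The fixed points of $\Phi$ are the solutions on $I$ that start from $w$.

Consider also a second set of data with the same bound $\Lambda$, and put $\eta=\|\zeta-\bar\zeta\|_{\alpha-2}+|\theta-\bar\theta|_T$. For $\|U\|_I,\|\bar U\|_I\le\rho$, Propositions 4.1–4.3 give
$$\|\Phi(U)\|_I\le C_\Lambda\|W\|_{(t_0)}+C_{\Lambda,\rho}\,\tau^\kappa, \tag{5.1}$$
$$\|\Phi(U)-\bar\Phi(\bar U)\|_I\le C_\Lambda\|W-\bar W\|_{(t_0)}+C_{\Lambda,\rho}\big(\tau^\kappa\|U-\bar U\|_I+\eta\big). \tag{5.2}$$

**Existence.** Suppose $\|W\|_{(t_0)}\le\rho_0$, and take $\rho=C_\Lambda\rho_0+1$. Choose $\tau$ small in terms of $\Lambda$ and $\rho_0$. The set $\{U\in\mathcal A:\|U\|_I\le\rho\}$ is then nonempty, by Proposition 4.3 with the time-independent data $f=F(w)$ and $g=B(F(w),\zeta)$. By (5.1) and (5.2), $\Phi$ maps this set into itself with Lipschitz constant at most $\frac12$. So it has a fixed point.

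**Uniqueness.** By the semigroup property, solutions can be restricted to subintervals and concatenated. Given two solutions, let $t_0$ be the last time up to which they agree, and let $\rho$ bound both. If $t_0$ is not the final time, (5.2) with $\tau$ small shows that they agree beyond $t_0$, a contradiction. Thus there is a unique maximal solution $U$.

**Stability.** Fix $T<T^*$. Take $\Lambda$ and $\rho_0$ larger by one than the norms of the noise and of $U$ on $[0,T]$. Cut $[0,T]$ into finitely many intervals of length at most the corresponding $\tau$. On each of them, a perturbed solution that starts with norm at most $\rho_0$ exists, and (5.2) gives
$$\|U-\bar U\|_I\le2C_\Lambda\|W-\bar W\|_{(t_0)}+2C_{\Lambda,\rho}\,\eta .$$
Induction over the intervals shows that all sufficiently close data have a solution on $[0,T]$, which depends on them in a Lipschitz way. ∎

### 5.2. The linear equation

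*Proof of Theorem 1.1(2).* For $F(u)=u$ the composition map is the identity. Propositions 4.1 and 4.3 show that $\Phi$ is Lipschitz on all of $\mathcal A$, with constant $C_\Lambda\tau^\kappa$, and that
$$\|\Phi(U)\|_I\le C_\Lambda\|W\|_{(t_0)}+C_\Lambda\tau^\kappa\|U\|_I .$$
So $\tau$ can be chosen independently of $W$, and the fixed point satisfies $\|U\|_I\le2C_\Lambda\|W\|_{(t_0)}$. Finitely many steps reach any given $T$. Uniqueness and stability are proved as before. ∎

**Remark.** If $\sup_T|\theta|_T<\infty$, the same $\tau$ serves for all times. The solution then grows at most exponentially, as in the weighted spaces of [BB16, Section 5.2]. By (5.4) below, this applies to every limit of pairs $(\zeta^n,\Pi(Z^n,\zeta^n)-c^n)$ with $Z^n_t=\int_0^tP_r\zeta^n\,dr$ and $c^n$ independent of time, and in particular to $\widehat\xi$. Exponential growth fails for general data: $\zeta=0$, $\zeta^{(2)}_t=e^t$ and $u_0=1$ give $u=\exp(e^t-1)$.

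### 5.3. Renormalization

We use Wick's formula and the following standard fact [J97, Chapter 5]: on the first and second Wiener chaoses, the $L^p$ and $L^2$ norms are equivalent for every $p\in[2,\infty)$.

*Proof of Theorem 1.2.* Choose $a\in(\alpha,2-\frac\nu2)$, and then $p\ge2q$ with $\nu/p<2-\frac\nu2-a$.

**Step 1: the noise.** The volume bound gives $p_t\lesssim h^{-\nu/2}$ for all $t\ge h$. By Jensen's inequality, $\|P_hX\|_\infty\lesssim h^{-\nu/2p}\|X\|_{L^p(\mu)}$. Suppose a random field $X$ in the first or second chaos satisfies $\mathbb EX(x)^2\le N^2P_r\omega(x)$ for some $r$. Then
$$\big(\mathbb E\|P_hX\|_\infty^p\big)^{1/p}\lesssim Nh^{-\nu/2p}\|\omega\|_{L^{p/2}}^{1/2}. \tag{5.3}$$
The field $X=P_h\xi$ has variance $\int p_h(x,y)^2\omega(y)\,d\mu(y)\lesssim h^{-\nu/2}P_h\omega(x)$. Multiplying (5.3) by $h^{1-a/2}$ and summing over $h\in\mathbb D$ gives $\mathbb E\|\xi\|_{a-2}^p<\infty$. In particular, $\xi^\varepsilon\to\xi$ in $L^2(\Omega;\mathcal C^{\alpha-2})$.

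**Step 2: separating the time dependence.** We have $\delta_sZ_t=Z_s-P_tZ_s$. Therefore, for bounded $\zeta$,
$$Z_t\circ\zeta=\sum_{s\in\mathbb D}Z_s\,P_s\zeta-J_t(\zeta),\qquad J_t(\zeta):=\sum_{s\in\mathbb D}P_tZ_s\cdot P_s\zeta . \tag{5.4}$$
Since $\|P_tZ_s\|_\infty\lesssim\min\big(s^{\alpha/2},\,s\,(t\wedge1)^{\alpha/2-1}\big)\|\zeta\|_{\alpha-2}$, we get
$$\|J_t(\zeta)\|_\infty\lesssim(t\wedge1)^{\alpha-1}\|\zeta\|^2_{\alpha-2}.$$
The same bound holds for the underlying bilinear map. So $J$ is a continuous quadratic map from $\mathcal C^{\alpha-2}$ to $\mathcal N_T$.

Put
$$Y^\varepsilon_s=Z^\varepsilon_sP_s\xi^\varepsilon-\mathbb E[Z^\varepsilon_sP_s\xi^\varepsilon],\qquad k^\varepsilon=\int_1^\ell\mathbb E\,\Pi(P_r\xi^\varepsilon,\xi^\varepsilon)\,dr .$$
Under Proposition 4.5, the pair in the theorem corresponds to
$$\theta^\varepsilon_t=Z^\varepsilon_t\circ\xi^\varepsilon-C^\varepsilon=\sum_{s\in\mathbb D}Y_s^\varepsilon-J_t(\xi^\varepsilon)+\mathbb E\big[J_1(\xi^\varepsilon)-D(Z^\varepsilon_1,\xi^\varepsilon)\big]-k^\varepsilon . \tag{5.5}$$
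The second and third terms converge, by Step 1 and the continuity of $J$ and $D$. It remains to treat the first and the last.

**Step 3: the series.** Fix $x$ and put $\varphi=p_h(x,\cdot)$. By Wick's formula, the variance of $P_hY^\varepsilon_s(x)$ is at most $2\|H\|^2_{L^2(\omega\mu\otimes\omega\mu)}$, where
$$H(\cdot,z)=\int_0^sP_{r+\varepsilon}\big(\varphi\,p_{s+\varepsilon}(\cdot,z)\big)\,dr .$$
The semigroup contracts $L^2(\mu)$, so this variance is
$$\lesssim\|\omega\|_\infty s^2\iint\varphi(y)^2p_{s+\varepsilon}(y,z)^2\omega(z)\,d\mu(y)\,d\mu(z)\lesssim s^{2-\nu/2}h^{-\nu/2}P_{h+s+\varepsilon}\omega(x).$$
By (5.3), $\mathbb E\|P_{2h}Y^\varepsilon_s\|_\infty\lesssim s^{1-\nu/4}h^{-\nu/4-\nu/2p}$. Step 1 also gives $\mathbb E\|Y^\varepsilon_s\|_\infty\lesssim s^{a-1}$. We use the latter bound at scales below $s$ and the former at scales above $s$. Since $1-\alpha-\nu/4<0$, we obtain, uniformly in $\varepsilon$,
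$$\mathbb E\|Y_s^\varepsilon\|_{2\alpha-2}\lesssim s^{a-\alpha}+s^{1-\nu/4}\sum_{h\in\mathbb D,\ h\ge s}h^{1-\alpha-\nu/4-\nu/2p}\lesssim s^{a-\alpha}. \tag{5.6}$$
For fixed $s$, Step 1 shows that $Y^\varepsilon_s$ converges in $L^1(\Omega;L^\infty)$. The bound (5.6) is summable over $\mathbb D$. By dominated convergence, $\sum_sY^\varepsilon_s$ converges in $L^1(\Omega;\mathcal C^{2\alpha-2})$.

**Step 4: large times in the counterterm.** Let $\mathfrak m(r)=\sup_{r'\ge r}\big(\mathbb E[P_{r'}\xi]_\alpha^2\big)^{1/2}$, which is finite for $r>0$ by Step 1. When $\ell=\infty$, we assume
$$\int_1^\infty\mathfrak m(r)\,dr<\infty . \tag{5.7}$$
By (2.3) and (2.2), $\|\delta_sP_{1/2}f\|_\infty\lesssim s[f]_\alpha$ for $s\in\mathbb D$. Together with Lemma 4.4(2) and $\Pi=\circ+D$, this gives
$$\|\Pi(P_{1/2}f,g)\|_{2\alpha-2}\lesssim\big([f]_\alpha+[P_{1/2}f]_\alpha\big)\|g\|_{\alpha-2}.$$
Take $f=P_{r-1/2}\xi^\varepsilon$ and $g=\xi^\varepsilon$. The integrand defining $k^\varepsilon$ then converges in $\mathcal C^{2\alpha-2}$ for each $r$, and its norm is $\lesssim\mathfrak m(r-\frac12)$. So $k^\varepsilon$ converges.

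Thus $\theta^\varepsilon$ converges in probability in $\mathcal N_T$, and Proposition 4.5 gives part (1).

**Step 5: the solutions.** By Lemma 4.4(3), $C^\varepsilon$ is a bounded function. By (4.2), the right-hand side of (1.1) for the data $(\xi^\varepsilon,\theta^\varepsilon)$ is
$$F(u)\xi^\varepsilon-C^\varepsilon F'(u)F(u).$$
The controlled solution is therefore a bounded mild solution of (1.2) on compact subintervals of its interval of existence. That equation has bounded coefficients and a Lipschitz nonlinearity, so this solution is $u^\varepsilon$ by Gronwall's lemma. Part (2) now follows from part (1) and the stability statement in Theorem 1.1. ∎

**Remark.** On a closed connected manifold, $\mathfrak m$ decays exponentially because of the spectral gap. On $\mathbb R^2$ with $\omega\in L^2\cap L^\infty$, the computation of Step 1 applies to all $h>0$, and $\|P_h\omega\|_{L^{p/2}}\lesssim h^{2/p-1/2}$ for $p\geq4$. This gives $\mathfrak m(r)\lesssim r^{-3/4-\alpha/2}$. Condition (5.7) holds in both cases.
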